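\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ab}{\overline{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Harmonic maps and homogenization]{Lipschitz regularity and homogenization of harmonic maps into CAT(0) spaces}
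\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy minimizing maps from a heterogeneous medium into an arbitrary complete CAT(0) space. We prove that they are Lipschitz continuous in laminates and in composites with touching $C^{1,\alpha}$ interfaces, uniformly when each component carries its own periodic structure and scale. We also prove the large-scale Lipschitz estimate in random media and an algebraic rate of homogenization. All constants are independent of the target, which need not be smooth, locally compact or finite dimensional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The basic regularity theorem for harmonic maps into metric spaces of nonpositive curvature says that they are locally Lipschitz. It was proved for smooth domain metrics by M. Gromov and R. Schoen \cite{GS92} and by N. Korevaar and R. Schoen \cite{KS93}. The targets include Hadamard manifolds, Euclidean buildings and trees, and the case of trees contains the segregation problems of \cite{CL08}. On rough domains, J. Jost \cite{J97} and F.-H. Lin \cite{L97} proved H\"older continuity and asked about Lipschitz continuity. This is now known for Lipschitz metrics on polyhedra, away from the skeleton of codimension two \cite{DM10}, and under lower curvature bounds on the domain, by H.-C. Zhang and X.-P. Zhu \cite{ZZ18}, N. Gigli \cite{G22}, and A. Mondino and D. Semola \cite{MS22}. Recently B.-X. Han and Z. Wang \cite{HW26} extended the latter results to almost minimizers.

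For harmonic \emph{functions} there are two further sources of Lipschitz estimates, which have nothing to do with curvature.

\textbf{Example 1:} Composite materials. Solutions of $\dv(A\nabla u)=0$ are Lipschitz if $A$ is a measurable function of one variable, by a theorem of M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli \cite{CKV86}. Y. Li and M. Vogelius \cite{LV00} and Y. Li and L. Nirenberg \cite{LN03} proved a gradient bound for piecewise H\"older coefficients which does not depend on the distance between the interfaces; see also \cite{D12}. For maps into a smooth compact manifold, piecewise Lipschitz domain metrics were treated by H. Li and C. Wang \cite{LW11}.

\textbf{Example 2:} Oscillating coefficients. M. Avellaneda and F.-H. Lin \cite{AL87} proved a Lipschitz estimate, uniform in $\e$, for periodic coefficients $A(x/\e)$. Its counterpart in random media is due to S. Armstrong and C. Smart \cite{AS16}; see also \cite{ASh16,AKM19,GNO20}. Two such media in contact were studied by M. Josien and C. Raithel \cite{JR21} for a flat interface, and by J. Zhuge \cite{Zh20} for a curved interface and two unrelated periods. On the nonlinear side, F.-H. Lin and X. Yan \cite{LY03} obtained uniform small-energy estimates for maps from a periodic medium into a smooth compact manifold, and F. Abedin and W. Feldman \cite{AF25} treated two-phase free boundary problems in periodic media.

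The question we address is whether these two theories hold for harmonic maps into CAT(0) spaces. To our knowledge this was open in both cases, already for two constant matrices separated by a hyperplane. The linear proofs subtract an affine function, or a corrected one, from the solution, and this has no meaning in a metric space. The proofs for manifolds use the Euler--Lagrange system and bounds on the second fundamental form of the target. The criterion of \cite{HW26} does not apply either, since freezing the coefficients at an interface, or homogenizing them, leaves an energy gap of order one at every scale concerned.

We answer the question affirmatively for every complete CAT(0) target, and for media that combine both examples.

\subsection{Assumptions and main results}
Let $n\ge2$ and $B_r=B_r(0)\subset\R^n$. A \emph{coefficient} is a measurable field $A$ of symmetric matrices on $\R^n$ with
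\begin{equation}\label{ellipticity}
\Lambda^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2 .
\end{equation}
We write $L_A=\dv(A\nabla\,\cdot)$. A \emph{laminate} is a coefficient that depends only on $x\cdot e$ for some unit vector $e$. Constant matrices are laminates.

Throughout, $(Y,d)$ is a complete CAT(0) space. A map $u$ in the Korevaar--Schoen space $H^1(\Omega;Y)$ has a pull-back tensor $\pi_u$, which is an integrable field of nonnegative symmetric matrices. For a Riemannian target, $(\pi_u)_{ij}=\langle\partial_iu,\partial_ju\rangle$. Set
\[
|\nabla u|^2=\tr\pi_u,\qquad E_A(u)=\int_\Omega A:\pi_u .
\]
We call $u$ \emph{$A$-harmonic} in $\Omega$ if $E_A(u)\le E_A(w)$ for all $w\in H^1(\Omega;Y)$ that agree with $u$ outside a compact subset of $\Omega$. The \emph{$A$-harmonic replacement} of a map in a ball is the minimizer of $E_A$ in that ball with the same boundary values.

We compare two coefficients through the scalar Dirichlet problem:
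\begin{equation}\label{def.delta}
\delta(A,A';r)=r^{-2}\,\norm{L_A^{-1}-L_{A'}^{-1}}_{L^2(B_r)\to L^2(B_r)},
\end{equation}
where the inverses take values in $H^1_0(B_r)$. This quantity is scale invariant and bounded by $C(n,\Lambda)$. It is small when $A$ and $A'$ are close in $L^1$, and also when $A$ oscillates rapidly and homogenizes to $A'$. Our first result shows that it controls harmonic maps into all targets.

\begin{theorem}\label{thm.rate}
There are $C$ and $\sigma>0$, depending only on $n$ and $\Lambda$, with the following property. Let $A$ be a coefficient and $\Ab$ a laminate. Let $u\in H^1(B_r;Y)$ be $A$-harmonic and let $v$ be its $\Ab$-harmonic replacement in $B_r$. Then
\[
\bigg(\fint_{B_r}d^2(u,v)\bigg)^{1/2}\le Cr\,\delta(A,\Ab;r)^\sigma\bigg(\fint_{B_r}|\nabla u|^2\bigg)^{1/2}.
\]
\end{theorem}

Our main result is a criterion for the Lipschitz estimate in terms of the same linear quantity.

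\begin{theorem}\label{thm.main}
There are $C$ and $\sigma>0$, depending only on $n$ and $\Lambda$, with the following property. Let $A$ be a coefficient and $\Ab$ a laminate. If $u\in H^1(B_R;Y)$ is $A$-harmonic, then for $0<\rho<R$,
\begin{equation}\label{est.main}
\fint_{B_\rho}|\nabla u|^2\le C\exp\bigg(C\int_\rho^R\delta(A,\Ab;r)^\sigma\,\frac{dr}{r}\bigg)\fint_{B_R}|\nabla u|^2 .
\end{equation}
In particular, harmonic maps for a measurable laminate are locally Lipschitz.
\end{theorem}

To state the applications, fix $\alpha\in(0,1]$ and $M\ge1$.

\begin{definition}\label{def.hom}
A coefficient $A$ \emph{homogenizes above the scale $\e$} if there is a constant coefficient $\widehat A$ such that, for every $r\ge\e$, there are functions $\phi_j$ and skew-symmetric matrix fields $S_j$ in $H^1(B_r)$, $1\le j\le n$, with
\begin{equation}\label{def.corrector}
A(e_j+\nabla\phi_j)=\widehat Ae_j+\dv S_j,\qquad
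\bigg(\fint_{B_r}|\phi|^2+|S|^2\bigg)^{1/2}\le Mr\Big(\frac\e r\Big)^\alpha .
\end{equation}
\end{definition}

Suppose that a coefficient $P$ is periodic with respect to a parallelotope of diameter at most one. Then $P(x/\e)$ and all its translates homogenize above the scale $\e$, with $\alpha=1$ and $M=C(n,\Lambda)$. One takes the usual correctors and flux correctors; see \cite{Sh18}.

Let $m\ge0$, and let $\psi_1\le\dots\le\psi_m$ be functions on $\R^{n-1}$ with $\norm{\nabla\psi_k}_{C^{0,\alpha}}\le M$. Their graphs may touch. Put $\psi_0=-\infty$ and $\psi_{m+1}=+\infty$. Given coefficients $A_0,\dots,A_m$, define
\begin{equation}\label{def.composite}
A=A_k\quad\text{in}\quad\Omega_k=\{\psi_k(x')<x_n<\psi_{k+1}(x')\},\qquad 0\le k\le m .
\end{equation}

\begin{theorem}\label{thm.composite}
Let $A$ be given by \eqref{def.composite} and let $u\in H^1(B_1;Y)$ be $A$-harmonic.
\begin{itemize}
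\item[(i)] If every $A_k$ homogenizes above the scale $\e$, then for $\e\le r\le1$,
\[
\fint_{B_r}|\nabla u|^2\le C\fint_{B_1}|\nabla u|^2 .
\]
\item[(ii)] Suppose that $A_k(x)=P_k(x/\e_k)$ with $0<\e_k\le1$ and $[P_k]_{C^{0,\alpha}}\le M$. Whenever $\e_k<1$, suppose that $P_k$ is periodic with respect to some parallelotope of diameter at most one. Then
\[
d(u(x),u(y))\le C|x-y|\bigg(\fint_{B_1}|\nabla u|^2\bigg)^{1/2}\qquad\text{for }x,y\in B_{1/2}.
\]
\end{itemize}
The constant $C$ depends only on $n,\Lambda,m,\alpha$ and $M$.
\end{theorem}

When all $\e_k=1$, part (ii) extends the gradient bound of \cite{LV00} to CAT(0) targets. When $m=0$ or $m=1$, it extends the interior Lipschitz estimates of \cite{AL87} and \cite{Zh20} for scalar symmetric equations without source terms. No relation between the scales or the periodic structures is assumed.

\begin{corollary}\label{cor.random}
Let $A$ be a $\mathbb Z^n$-stationary random coefficient with unit range of dependence. There is a random variable $\mathcal X\ge1$ with $\mathbb P(\mathcal X>T)\le C\exp(-cT^{1/3})$ such that, almost surely, the following holds for all $Y$ simultaneously. If $\mathcal X\le r\le R$ and $u\in H^1(B_R;Y)$ is $A$-harmonic, then
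\[
\fint_{B_r}|\nabla u|^2\le C\fint_{B_R}|\nabla u|^2 .
\]
Here $c$ and $C$ depend only on $n$ and $\Lambda$. Moreover, a map $u:\R^n\to Y$ that is $A$-harmonic in every ball and satisfies $d(u(x),u(0))=o(|x|)$ is constant.
\end{corollary}

Even for $Y=\R$, Lipschitz continuity cannot be improved at an interface, nor uniformly in the period. Some summability of $\delta$ is also needed, because solutions with continuous coefficients can have unbounded gradients \cite{JMV09}. On the other hand, we do not claim that our exponent $\sigma$ is optimal.

\subsection{Ideas of the proof}
For constant coefficients, the distance between a harmonic map and any of its translates is subharmonic \cite{KS93}. In a single periodic medium one can still use lattice translations, as in \cite{MSt92}. A random medium has no translation symmetry, and a laminate has only the tangential ones. These two difficulties require different arguments.

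For laminates we use piecewise linear solutions, as in \cite{LV00,LN03,Zh20}, but as coordinates on the domain. We then run the excess decay on the tensor $\pi_v$, which takes values in a vector space. Its tangential block is a subsolution. The stress-energy identities, combined with the Bochner inequality inside each layer, show that the mixed block solves a scalar equation whose data are controlled by the tangential block. The normal entry is controlled by the other two blocks. This triangular structure yields a functional that is equivalent to the averaged energy and does not increase from one scale to the next. Both ingredients are classical for smooth domain metrics \cite{GS92,KS93,F19}. Averages built from the Green function, and the comparison of metric differentials by convexity, are also used in the iteration of \cite{HW26}.

For Theorem \ref{thm.rate} we work with the function $\frac12d^2(u(x),v(y))$ of two points, as is done for $u=v$ in \cite{ZZ18,MS22}. It is a subsolution in each variable, and the quadrilateral inequality bounds its mixed derivatives. We test these three inequalities with a kernel written in $A$-harmonic coordinates. The energy density of $u$ then cancels exactly. The only remaining product of rough terms pairs an oscillating matrix at $x$ with $\pi_v$ at $y$. Since the two variables are independent, weak convergence is enough to handle it. No corrector is ever added to a map.

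Theorem \ref{thm.main} follows by approximation at every scale, as in the quantitative method of \cite{AS16,ASh16}. In the proof of Theorem \ref{thm.composite}, we approximate touching interfaces by parallel planes as in \cite{LV00}. Between two microscopic scales we homogenize some components and freeze the others, as in \cite[Section 5]{Zh20}.

Section 2 contains the basic facts on harmonic maps. Laminates are studied in Section 3, and Theorem \ref{thm.rate} is proved in Section 4. The Lipschitz estimates are proved in Section 5. Unless stated otherwise, the constants $C,c$ and the exponents $\gamma,\sigma\in(0,1/2]$ depend only on $n$ and $\Lambda$, and may change from line to line.

\section{Well-posedness and basic estimates}

For $Z\in\R^n$ write $|\partial_Zu|=(\pi_uZ\cdot Z)^{1/2}$. We use the following standard properties of maps $u,v\in H^1(\Omega;Y)$; see \cite[Sections 1 and 2]{KS93} and \cite{LW17,GT21}.
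\begin{itemize}
\item As $h\downarrow0$, $h^{-1}d(u(\cdot+hZ),u)\to|\partial_Zu|$ in $L^2_{\rm loc}$.
\item The function $d(u,v)$ lies in $H^1$, and $|\nabla d(u,v)|\le|\nabla u|+|\nabla v|$.
\item If $\ell$ is bi-Lipschitz, then $u\circ\ell\in H^1$ and $\pi_{u\circ\ell}=D\ell^T(\pi_u\circ\ell)D\ell$.
\item The Poincar\'e inequality $\inf_{P\in Y}\int_{B_r}d^2(u,P)\le Cr^2\int_{B_r}|\nabla u|^2$ holds.
\end{itemize}
Two maps have the same boundary values on a ball $B$ if $d(u,v)\in H^1_0(B)$.

The harmonic replacement exists and is unique. For $A=I$ this is \cite[Theorem 2.2]{KS93}, and the proof applies to any coefficient. Indeed, the midpoint inequality used there holds in each direction, so minimizing sequences of $E_A$ are Cauchy in $L^2$. For lower semicontinuity, write $A=\sum_ic_i(x)Z_i\otimes Z_i$ with finitely many fixed vectors and bounded measurable $c_i\ge0$. If $v_k\to v$ in $L^2$, then $|\partial_{Z_i}v|$ is bounded by any weak $L^2$ limit of $|\partial_{Z_i}v_k|$, which gives the claim. The replacement $v$ of $u$ satisfies $\int|\nabla v|^2\le\Lambda^2\int|\nabla u|^2$.

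Let $[P,Q]_s$, $0\le s\le1$, be the geodesic from $P$ to $Q$. We use the CAT(0) inequality and the quadrilateral inequality \cite{KS93,St03}:
\begin{gather}
d^2([P,Q]_s,P')\le(1-s)d^2(P,P')+s\,d^2(Q,P')-s(1-s)d^2(P,Q),\label{cat}\\
\big|d^2(P,Q')+d^2(P',Q)-d^2(P,Q)-d^2(P',Q')\big|\le2\,d(P,P')\,d(Q,Q').\label{quad}
\end{gather}
We also use the De Giorgi--Nash--Moser theory and the Green function bounds of \cite{LSW63}. In particular, a nonnegative subsolution $f\in H^1_{\rm loc}(B_{2r})$ of $L_A$ satisfies
\begin{equation}\label{est.sub}
\sup_{B_r}f+r\bigg(\fint_{B_r}|\nabla f|^2\bigg)^{1/2}+r^{2-n}(L_Af)(B_r)\le C\fint_{B_{2r}}f,
\end{equation}
and the Green function of $-L_A$ in $B_r$ is at least $cr^{2-n}$ on $B_{r/2}\times B_{r/2}$.

The next two lemmas are essentially known \cite{KS93,J97,L97}. We include proofs in order to cover measurable coefficients with constants independent of $Y$.

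\begin{lemma}\label{lem.sub}
Let $u$ and $v$ be $A$-harmonic in $\Omega$. Let $A=\sum_iZ_i\otimes Z_i$, with finitely many measurable vector fields $Z_i$. Then $d^2(u,v)\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$ and
\begin{equation}\label{eq.sub}
L_A\,d^2(u,v)\ge2\sum_i\big(|\partial_{Z_i}u|-|\partial_{Z_i}v|\big)^2 .
\end{equation}
In particular, $L_A\,d^2(u,P)\ge2A:\pi_u$ for every $P\in Y$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. Put $f=d(u,P)$ and $\tilde f=(f-\eta)_+$. Let $w(x)$ be the point at distance $\tilde f(x)$ from $P$ on the geodesic to $u(x)$. Triangle comparison gives
\[
d^2(w(x),w(y))-|\tilde f(x)-\tilde f(y)|^2\le d^2(u(x),u(y))-|f(x)-f(y)|^2 .
\]
Since $u$ is minimizing, $E_A(f)\le E_A(\tilde f)\le E_A(f-\eta)$. Thus $f$ is a subsolution and is locally bounded. The same holds for $v$, and the first assertion follows.

Next consider four points $P,Q,P',Q'$ and $s,s'\in[0,1]$. Put $X_0=d(P,P')$, $X_1=d(Q,Q')$ and $k=s(1-s')+s'(1-s)$. Applying \eqref{cat} in both arguments and then \eqref{quad}, we get
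\begin{multline*}
d^2([P,Q]_s,[P',Q']_{s'})+d^2([P,Q]_{1-s},[P',Q']_{1-s'})\\
\le X_0^2+X_1^2-k(X_0-X_1)^2-(s-s')\big\{(1-2s)d^2(P,Q)-(1-2s')d^2(P',Q')\big\}.
\end{multline*}
The maps $w_0=[u,v]_\eta$ and $w_1=[u,v]_{1-\eta}$ lie in $H^1$, by convexity of the distance. Take for $(P,Q,s)$ and $(P',Q',s')$ the values of $(u,v,\eta)$ at $x+hZ$ and at $x$. Dividing by $h^2$ and letting $h\to0$ gives
\begin{multline*}
|\partial_Zw_0|^2+|\partial_Zw_1|^2\le|\partial_Zu|^2+|\partial_Zv|^2\\
-2\eta(1-\eta)\big(|\partial_Zu|-|\partial_Zv|\big)^2-\partial_Z\eta\,\partial_Z\big((1-2\eta)d^2(u,v)\big).
\end{multline*}
By continuity in $Z$, this holds almost everywhere for all $Z$ at once. Sum over $Z=Z_i(x)$ and integrate. We have $E_A(w_0)\ge E_A(u)$ and $E_A(w_1)\ge E_A(v)$. Replacing $\eta$ by $s\eta$, dividing by $s$ and letting $s\downarrow0$ proves \eqref{eq.sub}.
\end{proof}

\begin{lemma}\label{lem.basic}
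Let $u$ and $v$ be $A$-harmonic in $B_{2r}$. Then for $P\in Y$ and $x,y\in B_r$,
\begin{gather}
\fint_{B_r}|\nabla u|^2\le\frac C{r^2}\fint_{B_{2r}}d^2(u,P),\label{est.cacc}\\
\fint_{B_r}|\pi_u-\pi_v|\le\frac Cr\bigg(\fint_{B_{2r}}d^2(u,v)\bigg)^{1/2}\bigg(\fint_{B_r}|\nabla u|^2+|\nabla v|^2\bigg)^{1/2},\label{est.stab}\\
d(u(x),u(y))\le Cr\Big(\frac{|x-y|}r\Big)^\gamma\bigg(\fint_{B_{2r}}|\nabla u|^2\bigg)^{1/2}.\label{est.holder}
\end{gather}
\end{lemma}

\begin{proof}
If $|Z|=1$, then $A-\Lambda^{-1}Z\otimes Z\ge0$. Hence \eqref{eq.sub} and \eqref{est.sub} give
\[
\fint_{B_r}\big(|\partial_Zu|-|\partial_Zv|\big)^2\le Cr^{-2}\fint_{B_{2r}}d^2(u,v).
\]
This yields \eqref{est.cacc} and, by polarization, \eqref{est.stab}.

Let $\omega(s)=\inf_P\sup_{B_s}d^2(u,P)$. The function $\sup_{B_s}d^2(u,P)-d^2(u,P)$ is a nonnegative supersolution in $B_s$. It dominates the Green potential of $2A:\pi_u$. Taking its infimum over $B_{s/2}$ and optimizing in $P$, we obtain
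\[
s^{2-n}\int_{B_{s/2}}|\nabla u|^2\le C\big(\omega(s)-\omega(s/2)\big).
\]
By \eqref{est.sub} and the Poincar\'e inequality, the left side is at least $c\,\omega(s/4)$. Thus $\omega(s/4)\le(1-c)\omega(s)$. Iterating this in balls with arbitrary centers gives \eqref{est.holder}.
\end{proof}

\section{Regularity in laminates}

\subsection{Piecewise linear coordinates}
Write $x=(x',t)$ with $t=x_n$. In this section the indices $i,j,k$ run from $1$ to $n-1$, and $\nabla'$, $\dv'$ act in $x'$. After a rotation, a laminate has the form $\Ab=(a_{\cdot\cdot}(t))$. The functions
\begin{equation}\label{def.ell}
\ell_i(x)=x_i-\int_0^t\frac{a_{in}}{a_{nn}},\qquad\ell_n(x)=\int_0^t\frac1{a_{nn}}
\end{equation}
are solutions of $L_{\Ab}$. They define a bi-Lipschitz map $\ell$ of $\R^n$ with $\ell(0)=0$ and bi-Lipschitz constant $\lambda=\lambda(n,\Lambda)\ge1$. This change of variables turns any coefficient $A$ into $(D\ell\,A\,D\ell^T/\det D\ell)\circ\ell^{-1}$. It turns $\Ab$ into the \emph{normal form}
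\begin{equation}\label{normal}
\Ab=\begin{pmatrix}b(t)&0\\0&1\end{pmatrix},\qquad\LL:=L_{\Ab}=\partial_t^2+b(t):\nabla'^2,
\end{equation}
where $b_{ij}\circ\ell=a_{nn}a_{ij}-a_{in}a_{jn}$. The new ellipticity constants depend only on $n$ and $\Lambda$.

We assume \eqref{normal} in the rest of this section. Since $\LL\zeta=\Ab:\nabla^2\zeta$ for $\zeta\in H^2$, the distribution $\LL w$ is defined for every $w\in L^1_{\rm loc}$ by $\langle\LL w,\zeta\rangle=\int w\,\LL\zeta$. A \emph{step laminate} is one that is piecewise constant with finitely many jumps. The open slabs between the jumps are its \emph{layers}. No constant will depend on their number.

\subsection{Linear estimates}
Set $O(w;r)=\inf_c\fint_{B_r}|w-c|$, where $c$ ranges over the constants.

\begin{lemma}\label{lem.linear}
\begin{itemize}
\item[(i)] If $w\in H^1(B_2)$ and $\LL w=f\in L^\infty$, then
\[
\norm w_{W^{1,\infty}(B_1)}+\norm w_{H^2(B_1)}\le C\big(\norm w_{L^1(B_2)}+\norm f_{L^\infty(B_2)}\big).
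\]
\item[(ii)] If $w\in H^1(B_1)$ and $\LL w=\nu$ is a finite measure, then
\[
\norm{\nabla w}_{L^1(B_{1/2})}\le C\big(O(w;1)+|\nu|(B_1)\big).
\]
\item[(iii)] If $w,K\in L^2(B_1)$ and $\LL w=\nu+\dv K$ with a finite measure $\nu$, then for $0<\theta\le1/8$,
\[
O(w;\theta)\le C\theta\,O(w;1)+C\theta^{-n}\big(|\nu|(B_1)+\norm K_{L^1(B_1)}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a case of the estimates in \cite{CKV86,D12}, and has a short proof. Normalize the right side to one. Tangential difference quotients show that $\partial_iw\in H^1_{\rm loc}$ and $\LL\partial_iw=\partial_if$. The De Giorgi--Nash and Caccioppoli estimates give $\int_{B_s(x)}|\nabla\partial_iw|^2\le Cs^{n-2+2\gamma}$ for $x\in B_{3/2}$ and $s<1/8$. The same bound holds for $\partial_t^2w=f-b:\nabla'^2w$. Morrey's lemma now bounds $\nabla w$.

For (ii), let $w_1\in H^1_0(B_1)$ solve $\LL w_1=\nu$. Then $\norm{w_1}_{W^{1,1}}\le C|\nu|(B_1)$ by \cite{LSW63}. Apply (i) to $w-w_1-c$.

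For (iii), let $f$ be supported in $B_\theta$, with mean zero and $|f|\le2/|B_\theta|$. Let $\zeta\in H^1_0(B_2)$ solve $\LL\zeta=f$. By (i), $|\zeta|+|\nabla\zeta|\le C\theta^{-n}$ in $B_1$. Let $G$ be the Green function of $B_2$. For $|y|\ge3/8$, the function $G(\cdot,y)$ is a solution bounded by $C$ in $B_{1/4}$. Therefore, by (i),
\[
|\zeta(y)|=\bigg|\int\big(G(x,y)-G(0,y)\big)f(x)\,dx\bigg|\le C\theta .
\]
Using (i) again, $|\zeta|+|\nabla\zeta|\le C\theta$ in $B_1\setminus B_{1/2}$. Let $\chi\in C_c^\infty(B_1)$ equal one in $B_{1/2}$. By mollification, $\chi\zeta\in H^2\cap W^{1,\infty}$ is an admissible test function. For every constant $c$ it gives
\[
\int wf=-\int(w-c)\big(2\Ab\nabla\chi\cdot\nabla\zeta+\zeta\LL\chi\big)+\int\chi\zeta\,d\nu-\int K\cdot\nabla(\chi\zeta).
\]
Taking the supremum over $f$ proves (iii).
\end{proof}

We also need a mean value inequality with a remainder.

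\begin{lemma}\label{lem.mean}
There are probability densities $\kappa_r\le Cr^{-n}$, compactly supported in $B_r$, such that every subsolution $w\in H^1_{\rm loc}(B_r)$ of $\LL$ satisfies
\[
\int\kappa_rw-\int\kappa_\rho w\ge c\,r^{2-n}(\LL w)(B_{r/2})\qquad\text{for }0<\rho\le r/2 .
\]
\end{lemma}

\begin{proof}
Let $G_r$ be the Green function of $B_r$ with pole $0$, extended by zero. Fix $c_0=c_0(n,\Lambda)>0$ such that $G_r\ge2c_0r^{2-n}$ on $\overline{B_{r/2}}$. Choose a smooth convex function $\Gamma$ with $\Gamma=0$ on $[0,c_0/2]$ and $\Gamma'=1$ on $[c_0,\infty)$. Then $s-c_0\le\Gamma(s)\le s$. Put
\[
\zeta_r=r^{2-n}\Gamma(r^{n-2}G_r),\qquad\kappa_r=r^{n-2}\Gamma''(r^{n-2}G_r)\,\Ab\nabla G_r\cdot\nabla G_r .
\]
By the boundary H\"older estimate, $\zeta_r$ is supported in $B_{(1-c)r}$. The distribution $\LL\zeta_r$ equals $\kappa_r$ minus the Dirac mass at $0$, so $\int\kappa_r=1$. Since $\kappa_r$ vanishes in $B_{r/2}$, Lemma \ref{lem.linear}(i) gives $\kappa_r\le Cr^{-n}$.

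The function $G_r-G_\rho$ is a solution in $B_\rho$. It is at least $2c_0r^{2-n}$ in $B_{r/2}$, by the maximum principle. Hence $\zeta=\zeta_r-\zeta_\rho$ is Lipschitz, nonnegative, and at least $c_0r^{2-n}$ in $B_{r/2}$. The lemma follows from $\int(\kappa_r-\kappa_\rho)w=\int\zeta\,d(\LL w)$.
\end{proof}

\subsection{Equations for the pull-back tensor}
Let $v$ be $\Ab$-harmonic in an open set. We split its pull-back tensor into tangential, mixed and normal parts:
\[
\pi_v=\begin{pmatrix}g&p\\p^T&N\end{pmatrix},\qquad g\in\R^{(n-1)\times(n-1)},\quad p\in\R^{n-1},\quad N\in\R .
\]

\begin{lemma}\label{lem.stress}
We have $g\in H^1_{\rm loc}\cap L^\infty_{\rm loc}$ and $p\in L^2_{\rm loc}$. The distribution $\LL g$ is a measure with values in the nonnegative matrices. In an open slab where $b$ is constant, the same is true of $\LL\pi_v$. Moreover, in the whole domain,
\begin{equation}\label{eq.stress}
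\partial_tN=b:\partial_tg-2\dv'(bp),\qquad2\,\partial_tp_i=\partial_iN+h_i,
\end{equation}
where $h_i=\sum_{j,k}b_{jk}(\partial_ig_{jk}-2\partial_jg_{ik})$.
\end{lemma}

\begin{proof}
If $Z$ is tangential, then $v(\cdot+sZ)$ is $\Ab$-harmonic. By Lemma \ref{lem.sub}, the functions $s^{-2}d^2(v(\cdot+sZ),v)$ are nonnegative subsolutions. They converge to $\pi_vZ\cdot Z$ in $L^1_{\rm loc}$, and are bounded in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$ by \eqref{est.sub}. So the limit is a subsolution in this class. Where $b$ is constant, the argument applies to all $Z\in\R^n$. Since $|p|^2\le N\tr g$, we also have $p\in L^2_{\rm loc}$.

Let $X$ be a smooth compactly supported vector field, and let $v_s(x)=v(x+sX(x))$. The chain rule and the continuity of translations in $L^1$ give
\[
E_{\Ab}(v_s)=\int N(x+sX)+\int b(t):g(x+sX)+2s\int(\pi_v\Ab):DX+o(s).
\]
We change variables in the first integral and use $g\in H^1_{\rm loc}$ in the second. The coefficient $b$ is not differentiated. Since $s=0$ is a minimum,
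\[
-\int N\dv X+\int b:\big((X\cdot\nabla)g\big)+2\int(\pi_v\Ab):DX=0 .
\]
Normal and tangential fields $X$ give the two identities in \eqref{eq.stress}.
\end{proof}

Write $\mu=\LL\tr g\ge0$. The inequality $\LL\pi_v\ge0$ is not available on the interfaces. The next lemma shows that, for the mixed block, the contribution of the interfaces is the divergence of a field bounded by $|\nabla g|$.

\begin{lemma}\label{lem.mixed}
Let $\Ab$ be a step laminate and let $v$ be $\Ab$-harmonic in $B_1$. Then $2\LL p_i=\nu_i+\dv K_i$ in $B_1$, where $|K_i|\le C|\nabla g|$ and $\nu_i$ is a Radon measure with
\begin{equation}\label{est.nu}
|\nu_i|(B_{1/8})\le C\big(\mu(B_{1/4})+\norm{\nabla g}_{L^1(B_{1/4})}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Let $H$ be the tangential field with components
\[
H_j=\delta_{ij}\,b:\partial_tg-2\sum_kb_{jk}\partial_tg_{ik}.
\]
Put $K_i=(-H,h_i)$, and define the distribution $\nu_i=2\LL p_i-\dv K_i$. In each layer $\partial_th_i=\dv'H$, so $\nu_i=2\LL p_i$ there. By \eqref{eq.stress}, in all of $B_1$,
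\begin{equation}\label{eq.nu}
\nu_i=\partial_i\big(b:\partial_tg-2\dv'(bp)\big)+2\sum_{j,k}\partial_j\partial_k(b_{jk}p_i)+\dv'H .
\end{equation}
Thus $\nu_i$ is a sum of \emph{tangential} derivatives of locally integrable functions.

Inside a layer we may differentiate the first identity in \eqref{eq.stress} in $t$ and insert the second. This gives
\[
\LL N=b:\partial_t^2g-\dv'(bh)=b:\LL g+\dv'J,\qquad J=-b\big(\nabla'(b:g)+h\big).
\]
Note that $|J|\le C|\nabla g|$. Evaluating $\LL\pi_v\ge0$ on the vectors $e_i\pm e_n$, we find that in each layer
\begin{equation}\label{eq.layer}
0\le\LL(g_{ii}\pm2p_i+N)\le\pm\nu_i+C\mu+\dv'J .
\end{equation}

Let $0\le\zeta\in C_c^\infty(B_1)$. Let $\chi_l(t)\in[0,1]$ be smooth functions that vanish near the jumps of $b$ and tend to one elsewhere. Test \eqref{eq.layer} with $\chi_l\zeta$, using \eqref{eq.nu} for $\nu_i$. No derivative falls on $\chi_l$. Hence dominated convergence gives
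\[
|\langle\nu_i,\zeta\rangle|\le C\int\zeta\,d\mu-\int J\cdot\nabla'\zeta .
\]
So the distributions $C\mu+\dv'J\pm\nu_i$ are nonnegative in $B_1$. It follows that $\nu_i$ is a measure and $|\nu_i|\le C\mu+\dv'J$. Testing with a cutoff function proves \eqref{est.nu}.
\end{proof}

\subsection{A monotone quantity}
Fix $0\le\eta\in C_c^\infty(B_{1/4})$ with $\int\eta=1$ and $\eta>0$ on $\overline{B_{1/8}}$. Let $\eta_r=r^{-n}\eta(\cdot/r)$. For an integrable field $\pi$ of nonnegative matrices with blocks $g,p,N$, define
\[
\Phi(\pi;r)=\int\eta_r\tr\pi+M_1\,O(p;r)+M_2\,O(g;r)+M_3\int\kappa_r\tr g ,
\]
where the positive constants $M_1,M_2,M_3$ are chosen below. With $C$ depending also on these constants,
\begin{equation}\label{est.Phi}
c\fint_{B_{r/8}}\tr\pi\le\Phi(\pi;r)\le C\fint_{B_r}\tr\pi,\qquad
|\Phi(\pi;r)-\Phi(\pi';r)|\le C\fint_{B_r}|\pi-\pi'| .
\end{equation}

\begin{proposition}\label{prop.mono}
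There is $\theta_0=\theta_0(n,\Lambda)>0$ with the following property. For each $\theta\in(0,\theta_0]$ there are $M_1,M_2,M_3$, depending only on $n,\Lambda,\theta$, such that
\[
\Phi(\pi_v;\theta r)\le\Phi(\pi_v;r)
\]
whenever $\Ab$ is a step laminate in normal form and $v$ is $\Ab$-harmonic in $B_r$.
\end{proposition}

\begin{proof}
By scaling, let $r=1$. Put $\bar\mu=\mu(B_{1/2})$. Since $|\LL g_{ij}|\le\mu$, Lemma \ref{lem.linear}(ii) gives
\begin{equation}\label{est.Dg}
\norm{\nabla g}_{L^1(B_{1/4})}\le C\big(O(g;1)+\bar\mu\big).
\end{equation}
Apply Lemma \ref{lem.linear}(iii) in $B_{1/8}$ to $g$ and to $p$. For $p$ we use Lemma \ref{lem.mixed} and \eqref{est.Dg}. If $\theta_0\le1/64$ is small enough, we obtain
\begin{align*}
O(g;\theta)&\le\tfrac12O(g;1)+C_\theta\,\bar\mu,\\
O(p;\theta)&\le\tfrac12O(p;1)+C_\theta\big(O(g;1)+\bar\mu\big).
\end{align*}
Next, $\eta_\theta-\eta=\dv X$ for the field $X=x\int_\theta^1\eta_s\,ds/s\in C_c^\infty(B_{1/4})$. The identities \eqref{eq.stress} express $\nabla N$ through $\nabla g$ and derivatives of $p$ and $bp$. They remain true if a constant is subtracted from $p$. Testing them with $X$ and using \eqref{est.Dg}, we get
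\[
\int\eta_\theta\tr\pi_v-\int\eta\tr\pi_v\le C_\theta\big(O(p;1)+O(g;1)+\bar\mu\big).
\]
Finally, Lemma \ref{lem.mean} gives $\int\kappa_\theta\tr g\le\int\kappa_1\tr g-c\bar\mu$. Add the last four inequalities with the weights in $\Phi$, choosing
\[
M_1=2C_\theta,\qquad M_2=2C_\theta(1+M_1),\qquad M_3=c^{-1}C_\theta(1+M_1+M_2).\qedhere
\]
\end{proof}

\section{Homogenization}

We first prove Theorem \ref{thm.rate}. Rescaling $x$ and the metric of $Y$, we may assume that $r=1$ and $\int_{B_1}|\nabla u|^2\le1$. If $\delta(A,\Ab;1)>1$, the theorem follows from the Poincar\'e inequality for $d(u,v)$. Otherwise, let $\delta\in(0,1]$ be any upper bound for $\delta(A,\Ab;1)$.

We apply the change of variables \eqref{def.ell} to both problems and keep the names $A,\Ab,u,v$. Then $\Ab$ is in normal form, the domain is $D=\ell(B_1)$, and
\begin{equation}\label{est.resolvent}
\norm{L_A^{-1}-\LL^{-1}}_{L^2(D)\to L^2(D)}\le C\delta .
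\end{equation}
The global H\"older estimate for the Dirichlet problem and Hardy's inequality carry over from $B_1$ to $D$.

For $0<\tau<1$, let $D_\tau=\{x\in D:\dist(x,\partial D)>\tau\}$. We write $C_\tau$ for any constant of the form $C\tau^{-C}$. Define
\[
F(x,y)=\tfrac12d^2(u(x),v(y)),\qquad f(x)=F(x,x).
\]
Let $g$ be the tangential block of $\pi_v$. The Poincar\'e inequality, \eqref{est.sub}, \eqref{est.holder} and Lemma \ref{lem.stress} give
\begin{equation}\label{est.apriori}
\norm F_{C^\gamma(D_\tau\times D_\tau)}+\norm f_{H^1(D_\tau)}+\norm g_{H^1(D_\tau)}\le C_\tau .
\end{equation}

\subsection{Harmonic coordinates}

\begin{lemma}\label{lem.coord}
There is a continuous map $\Theta\in H^1(D;\R^n)$ with $\norm{\nabla\Theta}_{L^2}\le C_\tau$ such that
\[
L_A\Theta=0\quad\text{and}\quad|\Theta(x)-x|\le C_\tau\delta^\sigma\qquad\text{in }D_{\tau/2}.
\]
The matrix $\cA_{ij}=A\nabla\Theta_i\cdot\nabla\Theta_j$ satisfies
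\begin{equation}\label{est.weak}
\bigg|\int\zeta\,(\cA-\Ab)\bigg|\le C_\tau\delta^\sigma\norm\zeta_{C^\gamma}\qquad\text{for }\zeta\in C^\gamma_c(D_\tau).
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in C_c^\infty(D)$, let $T\zeta\in H^1_0(D)$ solve $L_AT\zeta=\LL\zeta$. Its $H^1$ and $C^\gamma$ norms are at most $C\norm\zeta_{C^2}$. Interpolating with \eqref{est.resolvent}, we get
\begin{equation}\label{est.T}
\norm{T\zeta-\zeta}_{L^\infty(D)}\le C\delta^\sigma\norm\zeta_{C^2}.
\end{equation}
Take $\Theta_i=T(\chi x_i)$, where $\chi\in C_c^\infty(D)$ equals one in $D_{\tau/2}$ and $\norm\chi_{C^2}\le C_\tau$. Only \eqref{est.weak} remains to be shown.

If $w_1,w_2,w_3\in H^1_0\cap L^\infty$ and $L_Aw_k=f_k\in L^\infty$, then
\[
2\int w_3\,A\nabla w_1\cdot\nabla w_2=\int\big(w_1w_2f_3-w_1w_3f_2-w_2w_3f_1\big).
\]
Let $\zeta\in C_c^\infty(D_{\tau/2})$. Apply this identity to $(\Theta_i,\Theta_j,T\zeta)$, and the same identity for $\Ab$ to $(\chi x_i,\chi x_j,\zeta)$. The functions $f_k$ are the same in both cases. Since $\norm\cA_{L^1}\le C_\tau$, it follows from \eqref{est.T} that $|\int\zeta(\cA-\Ab)|\le C_\tau\delta^\sigma\norm\zeta_{C^2}$.

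For $\zeta\in C_c^\gamma(D_\tau)$, mollification at a scale $s\le\tau/4$ then gives the bound $C_\tau(s^\gamma+s^{-2}\delta^\sigma)\norm\zeta_{C^\gamma}$. Choose $s=\tau\delta^{\sigma/3}/4$ and decrease $\sigma$.
\end{proof}

\subsection{A two-point inequality}
Put $U=D_{\tau/2}$. Double integrals are taken over $U\times U$. For a function $\Psi(\xi,y)$, we write $\Psi_{\xi\xi}$, $\Psi_{\xi y}$ and $\Psi_{yy}$ for the blocks of its Hessian.

\begin{lemma}\label{lem.twopoint}
Let $0\le\Psi\in C_c^\infty(U\times U)$. Suppose that $\{(x,y)\in U\times U:(\Theta(x),y)\in\supp\Psi\}$ is compact. Then
\begin{multline}\label{eq.twopoint}
\iint F(x,y)\Big\{\cA(x):(\Psi_{\xi\xi}+2\Psi_{\xi y})(\Theta(x),y)+\Ab(y):\Psi_{yy}(x,y)\Big\}\\
\ge\iint\Big\{\Psi(x,y)\Ab(y)-\Psi(\Theta(x),y)\cA(x)\Big\}:\pi_v(y).
\end{multline}
\end{lemma}

\begin{proof}
Let $\Psi'$ be a first derivative of $\Psi$, and fix $y$. Testing $L_A\Theta_i=0$ with $F(\cdot,y)\Psi'(\Theta,y)$ gives
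\begin{equation}\label{eq.parts}
-\int\Psi'(\Theta,y)\,A\nabla\Theta_i\cdot\nabla_xF\,dx=\sum_j\int F\,\cA_{ij}\,\partial_{\xi_j}\Psi'(\Theta,y)\,dx .
\end{equation}
By Lemma \ref{lem.sub}, $L_AF(\cdot,y)\ge A:\pi_u$ and $\LL F(x,\cdot)\ge\Ab:\pi_v$. Test the first inequality with $\Psi(\Theta,y)$ and use \eqref{eq.parts}. Test the second with $\Psi(x,\cdot)$. We obtain
\begin{align}
\iint F\,\cA(x):\Psi_{\xi\xi}(\Theta(x),y)&\ge\iint\Psi(\Theta(x),y)\,A(x):\pi_u(x),\label{eq.xx}\\
\iint F\,\Ab(y):\Psi_{yy}(x,y)&\ge\iint\Psi(x,y)\,\Ab(y):\pi_v(y).\label{eq.yy}
\end{align}

The quadrilateral inequality \eqref{quad} says that
\[
|F(\tilde x,\tilde y)-F(\tilde x,y)-F(x,\tilde y)+F(x,y)|\le d(u(\tilde x),u(x))\,d(v(\tilde y),v(y)).
\]
Passing to the limit in difference quotients, we see that the distribution $W=\nabla_x\nabla_yF$ lies in $L^2_{\rm loc}$. Almost everywhere, it satisfies
\[
|X\cdot W(x,y)Z|\le|\partial_Xu|(x)\,|\partial_Zv|(y)\qquad\text{for all }X,Z\in\R^n .
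\]
Let $X_k(x)$ be the columns of $A(x)^{1/2}$, and let $Z_k(x)=D\Theta(x)X_k(x)$. Then $\sum X_k\otimes X_k=A$ and $\sum Z_k\otimes Z_k=\cA$. Therefore
\[
2\sum_iA\nabla\Theta_i\cdot\nabla_x\partial_{y_i}F=2\sum_kX_k\cdot WZ_k\ge-A(x):\pi_u(x)-\cA(x):\pi_v(y).
\]
Multiply by $\Psi(\Theta(x),y)$, integrate by parts in $y$, and use \eqref{eq.parts}. This gives
\begin{equation}\label{eq.xy}
2\iint F\,\cA(x):\Psi_{\xi y}(\Theta(x),y)\ge-\iint\Psi(\Theta(x),y)\big\{A(x):\pi_u(x)+\cA(x):\pi_v(y)\big\}.
\end{equation}
The sum of \eqref{eq.xx}, \eqref{eq.yy} and \eqref{eq.xy} is \eqref{eq.twopoint}.
\end{proof}

We deduce that $f$ is almost a subsolution of $\LL$. Since $b$ is only measurable, we use a kernel that is much thinner in the normal direction than in the tangential ones.

\begin{lemma}\label{lem.almost}
If $0\le\zeta\in C_c^\infty(D_{2\tau})$, then $\int f\,\LL\zeta\ge-C_\tau\delta^\sigma\norm\zeta_{C^3}$.
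\end{lemma}

\begin{proof}
Let $\norm\zeta_{C^3}=1$. We may assume that $|\Theta-x|\le\tau/4$ in $U$. Otherwise $C_\tau\delta^\sigma\ge1$, and the claim follows from $\int f\le C$.

Let $0<h\le s\le\tau/8$. Let $\rho'_s$ and $\rho_h$ be even nonnegative mollifiers on $\R^{n-1}$ and on $\R$, of radii $s$ and $h$. Apply Lemma \ref{lem.twopoint} with
\[
\Psi(\xi,y)=\zeta(y)\rho(\xi-y),\qquad\rho(z)=\rho'_s(z')\rho_h(z_n).
\]
All integrands in \eqref{eq.twopoint} are then supported in $D_\tau\times D_\tau$. Replace $\Theta(x)$ by $x$ in the arguments of $\Psi$ and its derivatives. Then replace $\cA(x)$ by $\Ab(x)$, using \eqref{est.weak} for each fixed $y$. By \eqref{est.apriori} and $\int|\pi_v|\le C$, the total error is at most $C_\tau h^{-n-3}\delta^\sigma$. Since $(\nabla_\xi+\nabla_y)\rho(\xi-y)=0$, we arrive at
\begin{multline}\label{eq.commutator}
\iint F\,\rho(x-y)\,\Ab(x):\nabla^2\zeta(y)\\
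\ge\iint\big(\Ab(y)-\Ab(x)\big):\big\{\Psi(x,y)\pi_v(y)-F\,\Psi_{yy}(x,y)\big\}-C_\tau h^{-n-3}\delta^\sigma .
\end{multline}
By \eqref{est.apriori}, the left side differs from $\int f\LL\zeta$ by at most $C_\tau s^\gamma$.

The matrix $\Ab(y)-\Ab(x)$ has only a tangential block. So the integral on the right of \eqref{eq.commutator} equals
\[
I=\int_\R\!\int_\R\rho_h(t-t')\big(b(t')-b(t)\big):H(t,t')\,dt\,dt',
\]
where
\[
H(t,t')=\int(\zeta g)(y',t')\,dy'-\int\!\!\int F\big((x',t),(y',t')\big)\,\nabla_{y'}^2\big[\zeta(y',t')\rho'_s(x'-y')\big]\,dx'dy' .
\]
The first term of $H$ is bounded by $C_\tau$ in $H^1(\R)$, hence in $C^{1/2}(\R)$. For the second we use the H\"older bound on $F$. It follows that $|H(t,t')-H(t',t)|\le C_\tau s^{-2}h^\gamma$ when $|t-t'|\le h$. The factor $\rho_h(t-t')(b(t')-b(t))$ is antisymmetric in $(t,t')$. Consequently $|I|\le C_\tau s^{-2}h^\gamma$, and
\[
\int f\LL\zeta\ge-C_\tau\big(s^\gamma+s^{-2}h^\gamma+h^{-n-3}\delta^\sigma\big).
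\]
Take $h=s^{1+2/\gamma}$ and $s=\tau\delta^{\sigma'}/8$ with $\sigma'>0$ small, and decrease $\sigma$.
\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Let $\zeta_0\in H^1_0(D)$ solve $\LL\zeta_0=-1$. The boundary H\"older estimate and Lemma \ref{lem.linear}(i) give
\[
0\le\zeta_0\le C\dist(\cdot,\partial D)^\gamma,\qquad|\nabla\zeta_0|\le C\dist(\cdot,\partial D)^{\gamma-1},\qquad\norm{\zeta_0}_{H^2(D_\tau)}\le C_\tau .
\]
Since $d(u,v)\in H^1_0(D)$, Hardy's inequality gives $\int_{D\setminus D_{4\tau}}f\le C\tau^2$. Let $\chi\in C_c^\infty(D_{3\tau})$ be a cutoff function that equals one in $D_{4\tau}$, with $0\le\chi\le1$ and $|\nabla^k\chi|\le C\tau^{-k}$ for $k\le2$. Then
\[
\int f\,\LL(\chi\zeta_0)\le-\int_Df+C\tau^{\gamma-2}\int_{D\setminus D_{4\tau}}f\le-\int_Df+C\tau^\gamma .
\]
Let $\zeta$ be the mollification of $\chi\zeta_0$ at a scale $s<\tau$. Then $\norm\zeta_{C^3}\le Cs^{-3}$. By \eqref{est.apriori},
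\[
\bigg|\int f\,\LL(\zeta-\chi\zeta_0)\bigg|\le C\norm{\nabla f}_{L^2(D_\tau)}\norm{\nabla(\zeta-\chi\zeta_0)}_{L^2}\le C_\tau s .
\]
Lemma \ref{lem.almost} now yields
\[
\int_Df\le C\tau^\gamma+C\tau^{-C}\big(s+s^{-3}\delta^\sigma\big).
\]
Choose $s=\tau\delta^{\sigma/4}/2$, and then $\tau=\delta^{\sigma'}/2$ with $\sigma'>0$ small. This bounds $\int_Df$ by a constant times a positive power of $\delta$. Changing variables back proves the theorem.
\end{proof}

For the applications we need bounds on $\delta$. These are linear estimates. The second one uses a two-scale expansion with a separate corrector in each component, cut off near the interfaces, as in \cite[Section 4]{Zh20}.

\begin{lemma}\label{lem.delta}
\begin{itemize}
\item[(i)] Any two coefficients satisfy $\delta(A,A';r)\le C\big(\fint_{B_r}|A-A'|\big)^\sigma$.
\item[(ii)] Let $m$ parallel hyperplanes divide $\R^n$ into slabs $\Sigma_0,\dots,\Sigma_m$. Suppose that $A=A_k$ and $\Ab=\widehat A_k$ in $\Sigma_k$, with $\widehat A_k$ constant. Suppose that each pair $A_k,\widehat A_k$ satisfies the identity in \eqref{def.corrector} in $B_r$, with $\fint_{B_r}|\phi^k|^2+|S^k|^2\le\eta^2r^2$. Then $\delta(A,\Ab;r)\le C\eta^\sigma$, where $C$ depends also on $m$.
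\end{itemize}
\end{lemma}

\begin{proof}
Let $r=1$. By Meyers' estimate \cite{M63}, there is $q>2$ such that $\norm{\nabla L_A^{-1}f}_{L^q(B_1)}\le C\norm f_{L^2(B_1)}$ for all coefficients $A$. Part (i) follows from this, the energy estimate and H\"older's inequality.

For (ii), we may assume $0<\eta\le1$. Let $\norm f_{L^2}=1$, $w=L_A^{-1}f$ and $\bar w=L_{\Ab}^{-1}f$. Let $0<\tau\le1/2$. Let $\chi_k$ be a cutoff function in $\Sigma_k\cap B_1$ that vanishes within distance $\tau$ of the boundary of this set and equals one beyond distance $2\tau$. Let $Z^k$ be $\chi_k$ times the mollification of $\nabla\bar w$ at scale $\tau^2$, and put $Z=\sum_kZ^k$. Interior $H^2$ estimates in each slab and Meyers' estimate give
\[
\norm{\nabla\bar w-Z}_{L^2(B_1)}\le C\tau^\gamma,\qquad\norm{Z^k}_{W^{1,\infty}}\le C\tau^{-C}.
\]
The function $\tilde w=\bar w+\sum_{j,k}\phi^k_jZ^k_j$ belongs to $H^1_0(B_1)$ and satisfies
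\[
A\nabla\tilde w-\Ab\nabla\bar w=(A-\Ab)(\nabla\bar w-Z)+\sum_{j,k}(\phi^k_jA-S^k_j)\nabla Z^k_j+\sum_{j,k}\dv(Z^k_jS^k_j).
\]
The last sum is divergence free, by skew-symmetry. The energy estimate for $w-\tilde w$ therefore gives $\norm{w-\bar w}_{L^2}\le C(\tau^\gamma+\eta\tau^{-C})$. Take $\tau=\eta^{\sigma'}/2$ with $\sigma'>0$ small.
\end{proof}

\section{Uniform Lipschitz estimate}

\subsection{Perturbation and iteration}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\sigma$ be the exponent of Theorem \ref{thm.rate}, and write $\omega(r)=\delta(A,\Ab;r)^\sigma$. This function is bounded by $C$. It is continuous, by scaling and Lemma \ref{lem.delta}(i). Every laminate is a limit in $L^1_{\rm loc}$ of step laminates with the same ellipticity. By Lemma \ref{lem.delta}(i) and dominated convergence, we may therefore assume that $\Ab$ is a step laminate.

After a rotation, let $\ell$ be the map \eqref{def.ell}, with bi-Lipschitz constant $\lambda$. Fix $\theta=\min\{\theta_0,(32\lambda^2)^{-1}\}$. Let $\Phi$ be the functional of Proposition \ref{prop.mono} for the normal form of $\Ab$. We may assume $\rho\le\theta R$. By averaging over $r_0$ with respect to $dr_0/r_0$, we can choose $r_0\in(\theta R,R]$ such that the radii $r_k=\theta^kr_0$ satisfy
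\begin{equation}\label{est.sum}
\sum_{k:\,r_k\ge\rho}\omega(r_k)\le C\int_\rho^R\omega(r)\frac{dr}r .
\end{equation}

Let $v_k$ be the $\Ab$-harmonic replacement of $u$ in $B_{r_k}$, and let $s_k=r_k/(2\lambda)$. The map $\tilde v_k=v_k\circ\ell^{-1}$ is harmonic in $B_{2s_k}$ for the normal form of $\Ab$. Put
\[
\omega_k=\omega(r_k),\qquad I_k=\fint_{B_{r_k}}|\nabla u|^2,\qquad\Phi_k=\Phi(\pi_{\tilde v_k};s_k).
\]
Then $I_{k+1}\le CI_k$ and $\Phi_k\le CI_k$. Theorem \ref{thm.rate} gives
\begin{equation}\label{est.approx}
\fint_{B_{r_k}}d^2(u,v_k)\le Cr_k^2\,\omega_k^2\,I_k .
\end{equation}

Step 1: Almost monotonicity. By \eqref{est.approx} and the triangle inequality,
\[
\fint_{B_{2s_{k+1}}}d^2(\tilde v_k,\tilde v_{k+1})\le Cs_{k+1}^2(\omega_k+\omega_{k+1})^2I_k .
\]
Both maps are harmonic for the same coefficient, so \eqref{est.stab} applies to them. Together with \eqref{est.Phi} and Proposition \ref{prop.mono}, it yields
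\begin{equation}\label{est.step1}
\Phi_{k+1}\le\Phi(\pi_{\tilde v_k};s_{k+1})+C\fint_{B_{s_{k+1}}}|\pi_{\tilde v_{k+1}}-\pi_{\tilde v_k}|\le\Phi_k+C(\omega_k+\omega_{k+1})I_k .
\end{equation}

Step 2: Control of the energy. The choice of $\theta$ gives $\ell(B_{2r_{k+1}})\subset B_{s_k/8}$. Hence $\fint_{B_{2r_{k+1}}}|\nabla v_k|^2\le C\Phi_k$, by \eqref{est.Phi}. Using \eqref{est.cacc} for $u$, then \eqref{est.approx} and the Poincar\'e inequality for $v_k$, we get
\begin{equation}\label{est.step2}
I_{k+1}\le\frac C{r_k^2}\inf_P\fint_{B_{2r_{k+1}}}d^2(u,P)\le C\Phi_k+C\omega_kI_k .
\end{equation}

Step 3: Summation. Combining \eqref{est.step1} and \eqref{est.step2},
\[
I_{k+1}\le CI_0+C\sum_{j=0}^k(\omega_j+\omega_{j+1})I_j .
\]
The discrete Gronwall inequality gives $I_k\le CI_0\exp\big(C\sum_{j\le k}\omega_j\big)$. Take the largest $k$ with $r_k\ge\rho$ and use \eqref{est.sum}. This proves \eqref{est.main}.

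If $A=\Ab$, then \eqref{est.main} bounds the averaged energy on all small balls around any interior point. Lipschitz continuity follows from \eqref{est.holder}.
\end{proof}

\subsection{Flattening the interfaces}
From now on, constants may depend also on $m,\alpha$ and $M$. The following observation goes back to \cite{LV00}.

\begin{lemma}\label{lem.flat}
Let $\Omega_k$ be as in \eqref{def.composite} and let $\beta=\alpha/(1+\alpha)$. There are parallel slabs $\Sigma_0,\dots,\Sigma_m$, some possibly empty, which partition $\R^n$ up to a null set and satisfy
\[
|B_r\cap(\Omega_k\triangle\Sigma_k)|\le Cr^{n+\beta}\qquad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Choose $l\in\{1,\dots,m\}$ with $|\psi_l(0)|$ minimal. Let the slabs be bounded by the hyperplanes $x_n=\psi_k(0)+\nabla\psi_l(0)\cdot x'$.

If $|\psi_k(0)|>(1+M)r$, then $B_r$ lies on the same side of the $k$th graph and of the $k$th hyperplane. Otherwise, consider $w=|\psi_k-\psi_l|$. This is a nonnegative $C^{1,\alpha}$ function, because the graphs are ordered, and $w(0)\le Cr$. Moving a distance $s$ in the direction of $-\nabla w(0)$ gives $s|\nabla w(0)|\le Cr+Cs^{1+\alpha}$. With $s=r^{1/(1+\alpha)}$, we find $|\nabla w(0)|\le Cr^\beta$. Thus the $k$th graph is within $Cr^{1+\beta}$ of the $k$th hyperplane for $|x'|<r$.
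\end{proof}

\subsection{Composite and random media}

\begin{proof}[Proof of Theorem \ref{thm.composite}]
Part (i): Let $A'=A_k$ and $\Ab=\widehat A_k$ in $\Sigma_k$. Lemmas \ref{lem.flat} and \ref{lem.delta} give, for $\e\le r\le1$,
\[
\delta(A,\Ab;r)\le\delta(A,A';r)+\delta(A',\Ab;r)\le Cr^{\beta\sigma}+C(\e/r)^{\alpha\sigma}.
\]
So the integral in \eqref{est.main} over $(\e,1)$ is bounded independently of $\e$.

Part (ii): Fix $x_0\in B_{1/2}$ and translate it to the origin. The hypotheses on the coefficients are unchanged. The numbers $\e_k$ divide $(0,1/2)$ into at most $m+2$ intervals. Let $(r_-,r_+)$ be one of them. Define $A'$ and $\Ab$ in the slab $\Sigma_k$ by
\[
(A',\Ab)=\begin{cases}(A_k,\widehat A_k)&\text{if }\e_k\le r_-,\\(A_k(0),A_k(0))&\text{if }\e_k\ge r_+ .\end{cases}
\]
Let $r_-<r<r_+$. By Lemma \ref{lem.flat} and the H\"older continuity of the $P_k$,
\[
\fint_{B_r}|A-A'|\le Cr^\beta+C(r/r_+)^\alpha .
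\]
Lemma \ref{lem.delta}(ii) applies to $A'$ and $\Ab$, with zero correctors in the frozen slabs and with $\eta=Cr_-/r$. Therefore
\[
\delta(A,\Ab;r)\le C\big(r^\beta+(r/r_+)^\alpha+r_-/r\big)^\sigma .
\]
The integral in \eqref{est.main} over $(r_-,r_+)$ is thus bounded independently of $r_\pm$. Applying Theorem \ref{thm.main} once on each interval, and returning to the original coordinates, we obtain
\[
\fint_{B_r(x_0)}|\nabla u|^2\le C\fint_{B_1}|\nabla u|^2\qquad\text{for }x_0\in B_{1/2},\ 0<r\le1/2 .
\]
By \eqref{est.holder} with radius $2|x-y|$, the Lipschitz bound holds when $|x-y|\le1/8$. The general case follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.random}]
We use the corrector and flux corrector estimates of \cite[Theorem 4.1 and Proposition 6.2]{AKM19}; see also \cite{GO15}. They provide a deterministic $\widehat A$ and random fields $\phi_j,S_j\in H^1_{\rm loc}(\R^n)$ that satisfy the identity in \eqref{def.corrector}. For $r\ge1$, the quantity
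\[
X_r=\inf_c\bigg(\fint_{B_r}|(\phi,S)-c|^2\bigg)^{1/2}\quad\text{obeys}\quad\mathbb E\exp\bigg(\frac{X_r}{C\log^{1/2}(2+r)}\bigg)\le2 .
\]
Let $\mathcal X\ge1$ be the least power of two such that $X_r\le r^{1/2}$ for all dyadic $r\ge\mathcal X$. Chebyshev's inequality and a union bound give the stated tail estimate. Constants may be subtracted from $\phi$ and $S$. Hence $A$ homogenizes above the scale $\mathcal X$, with $\alpha=1/2$ and $M=C(n)$. The energy estimate is now Theorem \ref{thm.composite}(i) with $m=0$, after rescaling. The variable $\mathcal X$ does not involve $Y$.

If $d(u(x),u(0))=o(|x|)$, then $\fint_{B_R}|\nabla u|^2\to0$ as $R\to\infty$, by \eqref{est.cacc}. So the energy of $u$ vanishes on every ball, and $u$ is constant.
\end{proof}

\end{document}
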